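\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{An area law for fill-ins of Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotically optimal constant in Gromov's bound for the total mean curvature of fill-ins, for boundaries that collapse along circles. Let $\Sigma^{n-1}$ be a circle bundle over an arbitrary closed Riemannian manifold $X^{n-2}$. As the fibers shrink, the supremum of $\int_\Sigma H$ over all complete mean convex fill-ins with a given lower bound on scalar curvature converges to $2\pi\vol(X)$. This holds for every $n\ge3$, with no spin, symmetry, or topological assumption on the fill-ins. In Euclidean gravity, the limit is the Bekenstein--Hawking entropy of $X$.

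More precisely, the measures on $X$ that arise as limits of $H\,d\mu$ are exactly those bounded by $2\pi$ times the volume measure. We deduce this from a sharp local estimate for boundaries containing a long, almost flat cylinder.
\end{abstract}

\tableofcontents

\section{Introduction}

Our starting point is the positivity of the Brown--York mass.

\begin{thm}[Shi--Tam \cite{ST}]\label{shitam}
Let $(\Omega^n,g)$ be compact with $R_g\ge0$. Suppose that $\Sigma=\partial\Omega$ has mean curvature $H>0$ and is isometric to a strictly convex hypersurface of $\R^n$ with mean curvature $H_0$. Then $\int_\Sigma H\le\int_\Sigma H_0$.
\end{thm}

The original proof is for spin manifolds, and the statement holds wherever the positive mass theorem does. When $\Omega$ is spin or $n\le7$, D.~Lee, M.~Lesourd, and R.~Unger \cite{LLU} showed that completeness can replace compactness. They also proposed studying complete fill-ins for general boundaries, where no Euclidean comparison is available.

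\begin{defn}
A \emph{fill-in} of a closed Riemannian manifold $(\Sigma^{n-1},\gamma)$ is a complete Riemannian manifold $(\Omega^n,g)$ with boundary $(\Sigma,\gamma)$. It need not be compact or orientable. Its mean curvature $H$ is taken with respect to the outward normal, so that Euclidean balls have $H>0$. For $\sigma\in\R$, set
\[
\Lambda(\Sigma,\gamma,\sigma)=\sup\Big\{\int_\Sigma H\,d\mu_\gamma\ :\ (\Omega,g)\text{ is a fill-in with }R_g\ge\sigma\text{ and }H\ge0\Big\}.
\]
\end{defn}

\begin{conj}[Gromov \cite{Gro21}]\label{gromov}
The total mean curvature of fill-ins with $R_g\geq\sigma$ has an upper bound depending only on $(\Sigma,\gamma)$ and $\sigma$.
\end{conj}

A lower bound on $H$ is needed here, by examples of C.~B\"ar \cite{Bar2} and Z.~Wang \cite{WanZ}. For $H\ge0$, much is now known. After the work of Mantoulidis--Miao \cite{MM} and Shi--Wang--Wei \cite{SWW} on spheres, the conjecture was proved for compact spin fill-ins by B\"ar \cite{Bar1} and by Frenck--Hanke--Hirsch \cite{FHH}. Compact non-spin fill-ins are treated in \cite{FHH} and by Wang--Wei \cite{WW}, and complete spin fill-ins by S.~Raulot \cite{Rau} and T.-K.~A.~Chow \cite{Cho}.

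The \emph{value} of $\Lambda$ is what enters the variational quasi-local mass of \cite{MM}, and it is far less understood. The sharp estimates known to us concern special boundaries. These include convex and star-shaped hypersurfaces \cite{ST,EMW}, the equality cases in \cite{Cho}, which come from parallel or Killing spinors, and flat tori, for which see \cite{CLSZ} and Y.~Wang's work \cite{WanY} based on \cite{BH}.

The purpose of this paper is to compute $\Lambda$ asymptotically for a class of boundaries containing an arbitrary Riemannian manifold as a parameter. Let $(X^{n-2},\gamma_X)$ be closed, let $p:\Sigma\to X$ be a principal bundle with group $S^1=\R/2\pi\mathbb Z$ and connection form $\omega$, and let $\ell$ be a smooth positive function on $X$. For $\ve>0$, put
\[
\gamma_\ve=p^*\gamma_X+\ve^2\ell^2\,\omega^2 .
\]
Each fill-in of $(\Sigma,\gamma_\ve)$ determines a measure $p_*(H\,d\mu_{\gamma_\ve})$ on $X$, which we call its \emph{mean curvature measure}.

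\begin{thm}[Area law]\label{arealaw}
Let $n\ge3$ and $\sigma\in\R$. Then
\begin{equation}\label{limit}
\lim_{\ve\to0}\Lambda(\Sigma,\gamma_\ve,\sigma)=2\pi\vol(X).
\end{equation}
More precisely:
\begin{enumerate}
\item Let $\ve_j\to0$, and take any fill-ins of $(\Sigma,\gamma_{\ve_j})$ with $R\ge\sigma$ and $H\ge0$. Every weak limit $\nu$ of their mean curvature measures satisfies $\nu\le2\pi\vol_X$.
\item Every measure $\nu$ with $0\le\nu\le2\pi\vol_X$ is the weak limit, as $\ve\to0$, of the mean curvature measures of compact fill-ins of $(\Sigma,\gamma_\ve)$ with $H>0$ and $\min R\to\infty$.
\end{enumerate}
\end{thm}

The limit does not depend on $\sigma$, on $\ell$, on the bundle, or on the curvature of $X$. It also follows that along any sequence of fill-ins attaining the limit in \eqref{limit}, the mean curvature equidistributes over $X$.

\begin{rk}
For a scalar-flat fill-in, the Euclidean gravitational action is $I=-\frac1{8\pi}\int_\Sigma H$ \cite{GH}. The boundary $S^1\times X$ describes a cavity with wall $X$, and the length of the circle is its inverse temperature \cite{Yor}. In these terms, \eqref{limit} says that the supremum of $-\frac1{8\pi}\int_\Sigma H$ tends to $\frac14\vol(X)$ at high temperature. This is the Bekenstein--Hawking entropy of the wall, whatever its shape.
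\end{rk}

\begin{rk}
The closest earlier bound is \cite[Theorem 1.1]{Cho}. For spin fill-ins of $S^1\times X$ inducing the bounding spin structure on the circle, it gives $4\pi\vol(X)$ in the limit, which is twice the true value. Non-spin fill-ins also occur naturally. For collapsing Berger spheres, the limit in \eqref{limit} is $2\pi^2$, and our extremal sequence lives on $\mathbb{CP}^2$ minus a ball.
\end{rk}

Theorem~\ref{arealaw} comes from a local statement, in which the rest of the boundary is almost arbitrary. From now on $m=n-2$, $B_r\subset\R^m$ is the ball of radius $r$ about the origin, and
\[
Z_r=S^1\times B_r,\qquad e_a=a^2d\theta^2+|dx|^2 .
\]

\begin{thm}[Local area law]\label{local}
Given $n\ge3$ and $\eta>0$, there are $\delta>0$ and $L\ge1$ with the following property. Let $(\Omega^n,g)$ be a fill-in of $(\Sigma,\gamma)$ with $R_g\ge-\delta$, $R_\gamma\ge-\delta$, and $H\ge0$. Suppose an open subset of $\Sigma$ is identified with $Z_{6L}$ so that $\|\gamma-e_1\|_{C^2(Z_{6L})}\le\delta$. Then
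\[
\int_{Z_L}H\,d\mu_\gamma\le(2\pi+\eta)\,|B_L| .
\]
\end{thm}

For $n=2$ and $\delta=0$, this is essentially the Gauss--Bonnet inequality $\int H\le2\pi$. Gromov and Zhu \cite{GZ} obtained Gauss--Bonnet inequalities in higher dimensions, which control the integral of $H$ along \emph{some} curves. Comparison theorems likewise control $\min H$. The difficulty is to pass from there to the average of $H$ without losing a constant.

We do this by attaching a quasi-spherical collar \cite{Bart,ST,SWW} in which only the circle grows. Total mean curvature is essentially conserved along it, and its density $q$ follows the very singular diffusion $\partial_tq=-a^2\Delta(1/q)$. One hopes that $q$ becomes nearly constant, so that a pointwise obstruction applies. However, the diffusion is slow where $q$ is large, and mass could hide in sharp peaks. We exclude this with a Morrey-type bound on $H$, valid at all small scales and at every stage of the collar. An entropy estimate then finds a stage at which the pointwise obstruction controls the average.

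The scalar curvature input is the recent comparison theorem of G.~Wang, J.~Wang, Z.~Xie, and B.~Zhu \cite{WWXZ}, stated as Theorem~\ref{wwxz}. Several devices are borrowed. Wang and Wei \cite{WW} used the diffusion and reaction terms of the quasi-spherical equation to obtain pointwise lower bounds on $H$. Conical ends were used for flat tori in \cite{CLSZ}. Absorbing negative curvature into a factor $S^2$ is a trick of Gromov \cite{Gro18}, and the surgery in Lemma~\ref{morrey} is inspired by \cite{FHH}.

Our argument gives no useful rate in \eqref{limit}, and it does not determine $\Lambda$ for fixed $\ve$. In particular, we leave open the following question, suggested by York's computation \cite{Yor}. Theorem~\ref{arealaw} confirms its prediction in the limit $\beta\to0$.

\medskip
\noindent\textbf{Question.} Let $\Sigma$ be the product of a circle of length $\beta$ and a round $2$-sphere, and let $\sigma=0$. Is $\Lambda$ always attained by the flat $S^1\times B^3$ or by a domain in Euclidean Schwarzschild space?

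\section{Preliminaries}

Throughout, $C$ and $c_1$ denote positive constants depending only on $n$, while $C_\eta$ may also depend on $\eta$.

\subsection{Definitions}

\begin{defn}
Bartnik data $(\Sigma,\gamma,H)$ is \emph{$\sigma$-fillable} if $(\Sigma,\gamma)$ has a fill-in with $\inf R_g>\sigma$ and mean curvature at least $H$.
\end{defn}

We can always take the mean curvature to be strictly larger than $H$. Indeed, replace $g$ by $e^{2s\varphi}g$, where $\varphi$ has compact support, $\varphi=0$ and $\partial_\nu\varphi=1$ on $\Sigma$, and $s>0$ is small. Under scaling, $(\Sigma,\lambda^2\gamma,H/\lambda)$ is $\sigma/\lambda^2$-fillable, and $H\,d\mu$ is multiplied by $\lambda^m$.

We write $\|dF\|_{\tr}$ for the sum of the singular values of $dF$. It is at most $\sum_i|dF(v_i)|$ for any orthonormal basis $v_i$.

\begin{thm}[{\cite[Theorem 2.1]{WWXZ}}]\label{wwxz}
Let $N^d$ be a complete oriented Riemannian manifold with compact boundary and $\inf R>0$. If $F:\partial N\to S^{d-1}$ is smooth and $H>\|dF\|_{\tr}$ on $\partial N$, then $\deg F=0$.
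\end{thm}

There is no restriction on $d$ and no spin assumption. We also need the following gluing theorem of Brendle, Marques, and Neves, whose proof is local near the boundary.

\begin{thm}[{\cite[Theorem 5]{BMN}}]\label{bmn}
Let $\Sigma$ be a compact union of boundary components of $(\Omega,g)$. Let $\tilde g$ be a metric defined near $\Sigma$ with $\tilde g=g$ and $H_{\tilde g}<H_g$ at every point of $\Sigma$. Given $\epsilon>0$, one can modify $g$ in an arbitrarily small neighborhood of $\Sigma$ so that it equals $\tilde g$ near $\Sigma$ and has $R\ge\min\{R_g,R_{\tilde g}\}-\epsilon$ in that neighborhood.
\end{thm}

\subsection{Quasi-spherical collars}

Let $\gamma_t$, $0\le t\le\tau$, be a smooth path of metrics on $\Sigma$, and put $k=\frac12\partial_t\gamma_t$ and $h=\tr_{\gamma_t}k$. In the metric $u^2dt^2+\gamma_t$ the slices have mean curvature $H=h/u$, and the scalar curvature is
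\begin{equation}\label{scal}
R=R_{\gamma_t}-\frac{2\Delta u}{u}-\frac{2\,\partial_tH}{u}-\frac{h^2+|k|^2}{u^2},
\end{equation}
where $\Delta=\Delta_{\gamma_t}$. Thus $R=R_{\gamma_t}-2f$ if and only if
\begin{equation}\label{qs}
\partial_tH=-\Delta u+fu-\frac{h^2+|k|^2}{2u}.
\end{equation}
We call $f$ the \emph{source}. The next lemma collects standard facts; compare \cite{ST,SWW,WW}.

\begin{lem}\label{collar}
Suppose $k\ge0$, $\Gamma^{-1}\le h\le\Gamma$, and $|\partial_th|\le\Gamma$. Let $f$ be a smooth function of $t$ with $f\ge f_0>0$. For each smooth $H_0>0$, equation \eqref{qs} has a unique positive solution $H_t=h/u$ on $[0,\tau]$ with initial value $H_0$. Increasing $f$ increases the solution. Moreover:
\begin{enumerate}
\item[(i)] $u\le C(\Gamma)\,(f_0\min\{t,1\})^{-1/2}$, whatever $H_0$ is.
\item[(ii)] For smooth $\zeta\ge0$ on $\Sigma$, we have $\frac d{dt}\int\zeta H_t\,d\mu_{\gamma_t}\ge-\int u\,\Delta\zeta\,d\mu_{\gamma_t}$.
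\item[(iii)] If $(\Sigma,\gamma_0,H_0)$ is $\sigma$-fillable and $R_{\gamma_t}-2f>\sigma$ for all $t$, then every $(\Sigma,\gamma_t,H_t)$ is $\sigma$-fillable.
\end{enumerate}
The construction may also be applied to some components of $\Sigma$, leaving the others alone.
\end{lem}

\begin{proof}
In terms of $u$, the equation reads
\[
h\,\partial_tu=u^2\Delta u-fu^3+\Big(\partial_th+\tfrac12(h^2+|k|^2)\Big)u .
\]
Since $k\ge0$, we have $|k|\le h$, so the last coefficient is at most $2\Gamma^2$ in absolute value. The maximum principle bounds $u$ above and away from zero. This gives existence on $[0,\tau]$, and comparison gives uniqueness and monotonicity in $f$. The function $y=(\max u)^{-2}$ satisfies $y'\ge2f_0/\Gamma-4\Gamma^3y$ almost everywhere, which gives (i). Item (ii) follows from
\[
\partial_t(H\,d\mu)=\Big(-\Delta u+fu+\frac{h^2-|k|^2}{2u}\Big)d\mu .
\]
For (iii), take a fill-in with mean curvature larger than $H_0$. Write the collar in Fermi coordinates along $\{t=0\}$ and extend it slightly backward. Use this extension as $\tilde g$ in Theorem~\ref{bmn}. The collar then attaches smoothly, and $\inf R>\sigma$ persists.
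\end{proof}

\section{Two obstructions to filling in}

The first obstruction is sharp but pointwise.

\begin{lem}\label{pointwise}
Given $\eta>0$, there is $\rho=\rho(n,\eta)\ge1$ such that the following holds. Suppose $(\Sigma,\gamma,H)$ is $(-\rho^{-2})$-fillable, $H>0$, and $(\Sigma,\gamma)$ contains an isometric copy of $(Z_\rho,e_1)$. Then $\inf_{Z_\rho}H<1+\eta$.
\end{lem}

\begin{proof}
Suppose $H\ge1+\eta$ on $Z_\rho$, and let $\Omega$ be a fill-in as in the definition. Passing to the orientation cover and choosing one lift of $Z_\rho$, we may assume $\Omega$ is oriented. The product $N$ of $\Omega$ with a round $2$-sphere of radius $\rho$ has $\inf R>0$.

Choose smooth nondecreasing functions $\alpha_1,\alpha_2:[0,\infty)\to[0,\pi/2]$ as follows. Let $\alpha_1(r)=r$ near $0$ and $\alpha_1=\pi/2$ for $r\ge1/2$. Let $\alpha_2=0$ for $r\le2/3$ and $\alpha_2=\pi/2$ for $r\ge5/6$. Define $F_0:S^1\times\R^n\to S^{n+1}\subset\mathbb C\times\R^n$ by
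\[
F_0(\theta,z)=
\begin{cases}
\big(e^{i\theta}\cos\alpha_1(|z|),\ \frac z{|z|}\sin\alpha_1(|z|)\big),&|z|\le2/3,\\[2pt]
\big(\sin\alpha_2(|z|),\ \frac z{|z|}\cos\alpha_2(|z|)\big),&|z|\ge1/2 .
\end{cases}
\]
This map is smooth, it is constant for $|z|\ge5/6$, and $|\partial_\theta F_0|\le1$. The only preimage of $(-1,0)$ is the regular point $(\pi,0)$.

Let $x'$ be normal coordinates on a geodesic disc of radius $\rho$ in the $2$-sphere. Put $z=(x,x')/\rho$, and extend $F=F_0(\theta,z)$ to all of $\partial N$ by a constant. Then $\deg F=\pm1$ and $\|dF\|_{\tr}\le1+C/\rho$, while $dF=0$ away from $Z_\rho\times S^2$. If $C/\rho<\eta$, this contradicts Theorem~\ref{wwxz}.
\end{proof}

The second obstruction controls an integral, but with an unspecified constant. It relies on a version of Theorem~\ref{shitam} for complete manifolds. Compare \cite{LLU}; we derive the form we need, in all dimensions, from Theorem~\ref{wwxz}.

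\begin{lem}\label{round}
Let $N^d$, $d\ge3$, be complete with compact boundary, $\inf R>0$, and $H>0$. If a boundary component $S$ is a round sphere of radius $r$, then $\int_SH\le(d-1)|S^{d-1}|\,r^{d-2}$.
\end{lem}

\begin{proof}
We may assume $N$ is oriented, since $S$ lifts to the orientation cover. Suppose the inequality fails. Solve \eqref{qs} on $S$ along the round metrics $\gamma_s$ of radius $s\ge r$, with $2f=R_{\gamma_s}$ and initial value $H$. By \cite[Theorem 2.1 and Lemma 4.2]{ST},
\[
u=1+m_0s^{2-d}+O(s^{1-d})
\]
for a constant $m_0$. By the same results, $\int\big(\frac{d-1}s-H_s\big)d\mu_{\gamma_s}$ is nonincreasing and converges to a positive multiple of $m_0$. Hence $m_0<0$, and $H_s>(d-1)/s$ everywhere on $S$ for some large $s$.

By continuous dependence, this remains true for the source $2f=R_{\gamma_s}-\epsilon$ with $\epsilon>0$ small. The resulting data is $0$-fillable by Lemma~\ref{collar}(iii). Let $F$ be a homothety from $S$ to the unit sphere, and let $F$ be constant on the other boundary components. This contradicts Theorem~\ref{wwxz}.
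\end{proof}

\begin{lem}\label{morrey}
Suppose $(\Sigma^{n-1},\gamma,H)$ is $(-1)$-fillable, $H>0$, and $R_\gamma\ge-1$. Suppose $(\Sigma,\gamma)$ contains an isometric copy of a Euclidean ball of radius $5$, and let $D$ be the concentric ball of radius $1$. Then $\int_DH\,d\mu_\gamma\le C$.
\end{lem}

\begin{proof}
We will separate $D$ from the rest of $\Sigma$ by a wall and turn it into part of a spherical boundary component.

\smallskip\noindent\emph{Step 1: a model wall.}
In $\R^{n-1}\times\R\ni(x,y)$, let $W$ be the union of $\{y\le0\}$ and $\{5\le|x|\le7\}$, with its two concave corners filled in smoothly. We do this in a rotationally symmetric way, inside $\{4<|x|<8,\ y<\frac12\}$.

Choose a smooth rotationally symmetric function $\psi$ that equals $y$ near $\{y=0\}$, is independent of $y$ for $y\ge1$, and has $\partial_\nu\psi>0$ on $\partial W$. This is possible because the outward normal $\nu$ is close to $\partial_y$ near $\{y=0\}$. Let $\chi(y)\in[0,1]$ equal $1$ for $y\le1$ and $0$ for $y\ge2$, and set
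\[
g_W=e^{2b\psi}|dx|^2+e^{2b\chi\psi}dy^2 .
\]
The mean curvature of $\partial W$ in $g_W$ is $e^{-b\psi}\big(H_{\rm Eucl}+b(n-2+\chi)\partial_\nu\psi\big)$. Fix $b=b(n)>0$ so that this is positive, and put $K=(n-1)b+1$. For $y\ge2$, the metric $g_W$ is the product of $dy^2$ and a metric on the annulus $P=\{5\le|x|\le7\}$.

\smallskip\noindent\emph{Step 2: raising the mean curvature.}
Apply Lemma~\ref{collar} to $e^{2t}\gamma$, $0\le t\le\log2$, with a large constant source $f=f(n)$. By (i) and (iii), we get $(-C)$-fillable data $(\Sigma,\gamma',H')$ with $\gamma'=4\gamma$ and $H'\ge K$. The given ball is now a Euclidean ball $\{|x|<10\}$, and $D=\{|x|<2\}$. Use (ii) with a cutoff $\zeta$ equal to $1$ on $D$ and supported in $\{|x|<3\}$. Since $u\le Ct^{-1/2}$ is integrable in $t$,
\begin{equation}\label{retain}
\int_DH\,d\mu_\gamma\le\int_{\{|x|<3\}}H'\,d\mu_{\gamma'}+C .
\end{equation}

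\smallskip\noindent\emph{Step 3: attaching the wall.}
Let $\chi_0\in[0,1]$ equal $1$ on $\{|x|\le3\}$ and be supported in $\{|x|<4\}$. Define $\beta\ge b$ on $\Sigma$ by $(n-1)\beta=(n-1)b+\chi_0(H'-K)$. Near $\Sigma=\{y=0\}$, consider
\[
\tilde g=e^{2\varphi}(dy^2+\gamma'),\qquad \varphi=\beta y-\tfrac{n-2}4(\beta^2-b^2)y^2 .
\]
Its mean curvature along $\Sigma$ is $(n-1)\beta\le H'-1$, with equality on $\{|x|\le3\}$. Its scalar curvature along $\Sigma$ is $R_{\gamma'}-(n-1)(n-2)b^2\ge-C$. By Theorem~\ref{bmn}, applied in Fermi coordinates of a fill-in, there is a fill-in $\Omega$ with $R\ge-C$ whose metric equals $\tilde g$ for small $y\le0$.

Over $\{4\le|x|<10\}$, the metrics $\tilde g$ and $g_W$ agree near $y=0$. We can therefore attach $W\cap\{0<y\le3\}$ smoothly to $\Omega$. The resulting manifold $\Omega'$ has $R\ge-C$. Its boundary consists of the top face $P\times\{3\}$, near which the metric is a product, and a strictly mean convex remainder.

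\smallskip\noindent\emph{Step 4: closing the wall.}
Let $T_\varrho$ be the $3$-ball with a torpedo metric of radius $\varrho$, as in the appendix. Form
\[
N=\big(\Omega'\times S^2(\varrho)\big)\cup\big(P\times T_\varrho\big),
\]
glued along $P\times\{3\}\times S^2(\varrho)$. This is a smooth complete manifold of dimension $n+2$ with compact, strictly mean convex boundary. Its scalar curvature is at least $c_1\varrho^{-2}-C$.

Let $S$ be the component of $\partial N$ containing $\{|x|<3\}\times S^2(\varrho)$. It is an $(n+1)$-sphere whose metric depends only on $n$ and $\varrho$, and it has the form considered in Lemma~\ref{isotopy}. Fix $\varrho=\varrho(n)$ so small that $\inf_NR>0$ and that lemma applies. It gives a path $\bar\gamma_t$, $0\le t\le1$, of positive scalar curvature metrics from the metric of $S$ to a round one.

For a large constant $\lambda$, the path $e^{2\lambda t}\bar\gamma_t$ has $k>0$. Apply Lemma~\ref{collar} to it on $S$, with a source so small that $R_{e^{2\lambda t}\bar\gamma_t}-2f>0$. By (ii) with $\zeta=1$, the total mean curvature does not decrease. The path ends at a round sphere of fixed radius, so Lemma~\ref{round} gives
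\[
4\pi\varrho^2\int_{\{|x|<3\}}(H'-1)\,d\mu_{\gamma'}\le\int_SH_{\partial N}\le C .
\]
Together with \eqref{retain}, this proves the lemma.
\end{proof}

\section{Proofs of main theorems}

We first treat an exactly flat cylinder.

\begin{prop}\label{flat}
Given $0<\eta\le\frac14$, there are $\delta_0>0$ and $L_0$ such that the following holds for all $L\ge L_0$. Suppose $(\Sigma,\gamma,H_0)$ is $(-\delta_0)$-fillable, $H_0>0$, $R_\gamma\ge-\delta_0$, and $(\Sigma,\gamma)$ contains an isometric copy of $(Z_{4L},e_1)$. Then
\[
\int_{Z_L}H_0\,d\mu_\gamma\le(1+C\eta)\,2\pi|B_L| .
\]
\end{prop}

\begin{proof}
Take $\rho$ from Lemma~\ref{pointwise}. A large number $A=A(n,\eta)\ge4$ will be fixed in Step 4. We set
\[
\delta_0=(8\rho A)^{-2},\qquad c=1+2\eta,
\]
and we take $L_0$ large in terms of $n$, $\eta$, and $A$. The constants $C$ and $C_\eta$ below are independent of $A$ and $L$.

Let $\psi:\R^m\to[0,1]$ be smooth, equal to $0$ on $B_3$ and to $1$ outside $B_{7/2}$. For $0\le t\le\log2A$, define
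\[
\gamma_t=e^{2t}d\theta^2+e^{2t\psi(x/L)}|dx|^2\ \text{ on }Z_{4L},\qquad\gamma_t=e^{2t}\gamma\ \text{ elsewhere}.
\]
Then $k\ge0$, and $h\in[1,n-1]$ is independent of $t$. For large $L$, we have $R_{\gamma_t}\ge-\delta_0$. Let $H_t$ be the solution from Lemma~\ref{collar} with source $f=\delta_0$. All the data $(\Sigma,\gamma_t,H_t)$ are $(-4\delta_0)$-fillable.

Write $a=e^t$. On $Z_{3L}$ we have $\gamma_t=e_a$ and $h=|k|=1$. Put $q=aH_t$ and $dV=d\theta\,dx$. Then $H_t\,d\mu_{\gamma_t}=q\,dV$, and \eqref{qs} becomes
\begin{equation}\label{pde}
\partial_tq=a^2\Big(-\Delta\frac1q+\frac fq\Big).
\end{equation}
Laplacians, gradients, and balls in $Z_{3L}$ refer to $e_a$.

\smallskip\noindent\emph{Step 1: mass does not concentrate.}
Let $1\le a\le A$, and let $D_r$ be a ball of radius $r\le a/2$ centered in $Z_{5L/2}$. The concentric ball of radius $5r<\pi a$ is Euclidean, and $4\delta_0r^2\le1$. After scaling by $1/r$, Lemma~\ref{morrey} gives
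\begin{equation}\label{ball}
\int_{D_r}q\,dV\le Cr^m .
\end{equation}
In particular, $\int_{Z_{5L/2}}q\,dV\le CL^m$ at $a=1$.

\smallskip\noindent\emph{Step 2: a good stage of the collar.}
Let $v=\min\{1,1/q\}$. Let $\Phi(q)=q-1-\log q$ for $q\ge1$ and $\Phi(q)=0$ for $q\le1$. Then $0\le\Phi(q)\le q$ and $\Phi'(q)=1-v$. Choose a cutoff $\xi(x)\in[0,1]$ equal to $1$ on $B_{2L}$ and supported in $B_{5L/2}$, with $|\nabla\xi|^2\le C/L^2\le\delta_0$. By \eqref{pde},
\begin{align*}
\frac d{dt}\int\xi^2\Phi(q)\,dV
&=a^2\int\Big(-\xi^2|\nabla v|^2+2\xi(1-v)\nabla\xi\cdot\nabla v+\delta_0\xi^2v(1-v)\Big)dV\\
&\le-\frac{a^2}2\int\xi^2|\nabla v|^2\,dV+C\delta_0a^2L^m .
\end{align*}
Integrate over $0\le t\le\log A$, using Step 1 and $\delta_0A^2\le1$. We obtain
\[
\int_0^{\log A}\int_{Z_{2L}}a^2|\nabla v|^2\,dV\,dt\le CL^m.
\]
Hence there is $a_*\in[2,A]$ such that
\begin{equation}\label{good}
\int_{Z_{2L}}a_*^2|\nabla v|^2\,dV\le\frac{CL^m}{\log(A/2)}\qquad\text{at }a=a_* .
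\end{equation}

\smallskip\noindent\emph{Step 3: the set $\{q<c\}$ is nowhere too small.}
We claim that there are $\Theta\ge1$ and $\kappa>0$, depending only on $n$ and $\eta$, such that for all $x_0\in B_{2L}$,
\begin{equation}\label{measure}
E:=a_*^{-m}\,V\big(\{q<c\}\cap\{|x-x_0|<\Theta a_*\}\big)\ge\kappa\qquad\text{at }a=a_* .
\end{equation}

Restart the collar at $a=a_*/2$, from the same data but with the larger source $\tilde f=(8\rho a_*)^{-2}$, and run it until $a=2a_*$. Denote the new density by $\tilde q$. By Lemma~\ref{collar}, we have $\tilde q\ge q$, and the new data are $(-4\tilde f)$-fillable. By item (i) of that lemma,
\begin{equation}\label{floor}
\tilde q\ge c_1a\tilde f^{1/2}\ge\frac{c_1}{8\rho}\qquad\text{on }Z_{3L}\text{ for }a_*\le a\le2a_* .
\end{equation}

At $a=2a_*$, scale lengths by $1/(2a_*)$. The mean curvature on $Z_{3L}$ becomes $\tilde q$, and the data becomes $(-\frac14\rho^{-2})$-fillable. The set $\{|x-x_0|<2\rho a_*\}$ becomes a copy of $(Z_\rho,e_1)$. By Lemma~\ref{pointwise}, the function $w=(c-\tilde q)_+$ exceeds $\eta$ somewhere on this set at $a=2a_*$.

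Use the variables $y=(x-x_0)/a_*$ and $s=\log(a/a_*)\in[0,\log2]$, in which $a^2\Delta=\partial_\theta^2+e^{2s}\Delta_y$. By \eqref{pde}, $w$ is a weak subsolution of
\[
\partial_sw=\partial_\theta(M\partial_\theta w)+e^{2s}\operatorname{div}_y(M\nabla_yw),\qquad M=\min\{\tilde q,c\}^{-2}.
\]
By \eqref{floor}, this equation is uniformly parabolic with constants depending only on $n$ and $\eta$. Also $0\le w\le2$.

Let $\Theta\ge3\rho+1$ and $\phi=(e^{-|y|}-e^{-\Theta})_+$. On its support, $|\nabla_y\phi|\le\phi+e^{-\Theta}$. Testing with $w\phi^2$ gives
\[
\frac d{ds}\int w^2\phi^2\,d\theta\,dy\le C_\eta\int w^2|\nabla_y\phi|^2\,d\theta\,dy\le C_\eta\int w^2\phi^2\,d\theta\,dy+C_\eta\Theta^me^{-2\Theta}.
\]
At $s=0$, the function $w$ vanishes outside $\{q<c\}$, so $\int w^2\phi^2\le4E$. Moreover, $\phi\ge\frac12e^{-3\rho}$ for $|y|\le3\rho$. Gronwall's inequality and Moser's local bound for subsolutions \cite{Mos} now give
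\[
\eta^2\le\sup_{|y|<2\rho}w(\cdot,\log2)^2\le C_\eta\int_0^{\log2}\!\!\int_{|y|<3\rho}w^2\le C_\eta\big(E+\Theta^me^{-2\Theta}\big).
\]
Here $C_\eta$ does not depend on $\Theta$. Choosing $\Theta$ large proves \eqref{measure}. We require $L\ge10\Theta A$, so that all these sets lie in $Z_{3L}$.

\smallskip\noindent\emph{Step 4: the average of $q$.}
We work at $a=a_*$. The function $z=(1/c-v)_+=(1/c-1/q)_+$ vanishes on $\{q<c\}$ and satisfies $|\nabla z|\le|\nabla v|$. After scaling by $1/a_*$, each set $\{|x-x_0|<\Theta a_*\}$ is the fixed domain $(Z_\Theta,e_1)$. By \eqref{measure} and the Poincar\'e inequality, $\int z^2\le C_\eta\int a_*^2|\nabla z|^2$ on each of them. Cover $Z_{7L/4}$ by such sets with bounded overlap, and use \eqref{good} and Cauchy--Schwarz. This gives
\begin{equation}\label{zsmall}
\int_{Z_{7L/4}}\big(z+a_*|\nabla z|\big)\,dV\le\frac{C_\eta L^m}{\sqrt{\log(A/2)}} .
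\end{equation}

Next we use the trace inequality of Meyers and Ziemer \cite{MZ}. It says that if a measure $\nu$ on $\R^{m+1}$ gives mass at most $Cr^m$ to every ball of radius $r$, then $\int|\varphi|\,d\nu\le C\int|\nabla\varphi|$ for all compactly supported Lipschitz $\varphi$. By \eqref{ball}, this applies to the restriction of $q\,dV$ to any ball $D_{a_*/8}$ centered in $Z_{3L/2}$. Take $\varphi$ to be $z$ times a cutoff. The Riemannian measure is $a_*dV$, so
\[
\int_{D_{a_*/16}}zq\,dV\le C\int_{D_{a_*/8}}\big(z+a_*|\nabla z|\big)\,dV .
\]
Sum over a cover of $Z_{3L/2}$ with bounded overlap. By \eqref{zsmall}, we can now fix $A=A(n,\eta)$ so large that $\int_{Z_{3L/2}}zq\,dV\le\eta|B_L|$.

Finally, $z\ge1/c-1/q$ implies $q\le c(1+zq)$. Therefore, at $a=a_*$,
\begin{equation}\label{average}
\int_{Z_{(1+\eta)L}}q\,dV\le c\big(2\pi(1+\eta)^m+\eta\big)|B_L|\le(1+C\eta)\,2\pi|B_L| .
\end{equation}

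\smallskip\noindent\emph{Step 5: returning to the original boundary.}
Let $\zeta(x)\in[0,1]$ equal $1$ on $B_L$ and be supported in $B_{(1+\eta)L}$, with $|\Delta\zeta|\le C(\eta L)^{-2}$. By Lemma~\ref{collar}(i) and (ii),
\[
\int_{Z_L}H_0\,d\mu_\gamma\le\int\zeta\,q\big|_{a=a_*}dV+C(n,\eta,A)\,L^{m-2}.
\]
For large $L$ the last term is at most $\eta|B_L|$, and \eqref{average} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
It suffices to prove the estimate with $(1+C\eta)2\pi$ in place of $2\pi+\eta$, for $0<\eta\le\frac14$. Let $\delta_0$ and $L_0$ be as in Proposition~\ref{flat}, and let $L\ge\max\{L_0,1\}$. By the conformal perturbation in Section 2, there is $H_0>H\ge0$ such that $(\Sigma,\gamma,H_0)$ is $(-2\delta)$-fillable.

Let $\chi(x)$ equal $1$ on $B_{5L}$ and be supported in $B_{6L}$, with $C^2$ norm at most $C$. Consider
\[
\gamma_t=e^{2t}\Big(\gamma+\frac t\eta\,\chi\,(e_1-\gamma)\Big),\qquad0\le t\le\eta .
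\]
If $\delta$ is small in terms of $n$, $\eta$, and $\delta_0$, then $k>0$, the bounds of Lemma~\ref{collar} hold with $\Gamma=n$, and $R_{\gamma_t}\ge-\delta_0/8$. With source $f=\delta_0/8$, we obtain $(-\delta_0/2)$-fillable data $(\Sigma,\gamma_\eta,H_\eta)$.

Since $e^{2\eta}<2$, the rescaled data $(\Sigma,e^{-2\eta}\gamma_\eta,e^\eta H_\eta)$ satisfies the hypotheses of Proposition~\ref{flat}, with $(1+\eta)L$ in place of $L$. Hence
\[
\int_{Z_{(1+\eta)L}}H_\eta\,d\mu_{\gamma_\eta}\le e^{m\eta}(1+C\eta)(1+\eta)^m\,2\pi|B_L| .
\]
The cutoff $\zeta$ of Step 5 satisfies $|\Delta_{\gamma_t}\zeta|\le C_\eta/L$. By Lemma~\ref{collar}(i) and (ii), $\int_{Z_L}H_0\,d\mu_\gamma$ exceeds the left side by at most $C_\eta L^{m-1}$. Taking $L$ large finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arealaw}]
For a positive function $\lambda$ on $X$, the metric $p^*\gamma_X+\lambda^2\omega^2$ has scalar curvature
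\begin{equation}\label{kk}
R_{\gamma_X}-2\lambda^{-1}\Delta_X\lambda+O(\lambda^2).
\end{equation}
In particular, $R_{\gamma_\ve}$ is bounded as $\ve\to0$.

Fix $\eta>0$, and take $\delta$ and $L$ from Theorem~\ref{local}. For $y\in X$, let $r(y)=\ve\ell(y)$. Trivialize the bundle near $y$, and use normal coordinates at $y$ divided by $r(y)$. Then $r(y)^{-2}\gamma_\ve\to e_1$ in $C^2(Z_{6L})$ as $\ve\to0$, uniformly in $y$. For small $\ve$, Theorem~\ref{local} therefore applies to every fill-in with $R\ge\sigma$ and $H\ge0$, scaled by $1/r(y)$. Its mean curvature measure $\nu_\ve$ satisfies
\[
\nu_\ve\big(B_X(y,Lr(y))\big)\le(2\pi+\eta)\,|B_L|\,r(y)^m\qquad\text{for all }y\in X .
\]
Let $\varphi\ge0$ be continuous on $X$. Multiply by $\varphi(y)/(|B_L|r(y)^m)$ and integrate in $y$. By Fubini's theorem,
\[
\int_X\varphi_\ve\,d\nu_\ve\le(2\pi+\eta)\int_X\varphi\,d\vol_X,\qquad
\varphi_\ve(x)=\int_{\{y\,:\,d(x,y)<Lr(y)\}}\frac{\varphi(y)\,d\vol_X(y)}{|B_L|\,r(y)^m}.
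\]
Here $\varphi_\ve\to\varphi$ uniformly. Since $\eta$ is arbitrary, the choice $\varphi=1$ gives the upper bound in \eqref{limit}. General $\varphi$ then gives (1).

For (2), let $\vartheta:X\to(0,\pi/2)$ be smooth. On the disc bundle $\Sigma\times_{S^1}D^2$, with radial coordinate $s\in[0,1]$, consider the smooth metric
\[
g_\ve=p^*\gamma_X+\Big(\frac{\ve\ell}{\sin\vartheta}\Big)^2\big(\vartheta^2ds^2+\sin^2(\vartheta s)\,\omega^2\big).
\]
Its fibers are spherical caps. It induces $\gamma_\ve$ on the boundary, where $H=\cos\vartheta/(\ve\ell)$. By \eqref{scal} and \eqref{kk}, its scalar curvature is $2\sin^2\vartheta/(\ve\ell)^2+O(1)$. Its mean curvature measure is exactly $2\pi\cos\vartheta\,\vol_X$.

Such measures are weakly dense among those with $0\le\nu\le2\pi\vol_X$, so a diagonal argument proves (2). The case $\nu=2\pi\vol_X$ gives the lower bound in \eqref{limit}.
\end{proof}

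\appendix

\section{Closing off a small spherical factor}

This appendix supplies the path of metrics used in Lemma~\ref{morrey}. It is a standard construction in the spirit of \cite{GL}.

Fix a \emph{torpedo metric} $ds^2+w_1(s)^2g_{S^2}$, $0\le s\le s_1$, on the $3$-ball. Here $w_1$ is concave and nonincreasing, $w_1=1$ near $s=0$, the metric closes up smoothly at $s=s_1$, and the scalar curvature is positive. Let $T_\varrho$ be this ball with lengths scaled by $\varrho$.

\begin{lem}\label{isotopy}
Let $ds^2+r(s)^2g_{S^{n-2}}$, $0\le s\le s_0$, be a smooth metric on the disc $D^{n-1}$, with $r$ constant near $s_0$. For all small $\varrho$, the metric on
\[
S^{n+1}=\big(D^{n-1}\times S^2(\varrho)\big)\cup\big(\partial D^{n-1}\times T_\varrho\big)
\]
is joined to a round metric by a smooth path of metrics of positive scalar curvature.
\end{lem}

\begin{proof}
Choose a concave nondecreasing function $r_1$ on $[0,s_0]$ that equals $s$ near $0$ and is constant near $s_0$. Interpolate linearly from $r$ to $r_1$. The curvature of the disc stays bounded independently of $\varrho$, so for small $\varrho$ the corresponding metrics on $S^{n+1}$ have positive scalar curvature.

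The last of these metrics has the form $ds^2+r^2g_{S^{n-2}}+w^2g_{S^2}$ on an interval $[0,l]$. Both $r$ and $w$ are concave, with $0\le r'\le1$ and $-1\le w'\le0$. Interpolate linearly from $(r,w)$ to the round profile $\frac{2l}\pi\big(\sin\frac{\pi s}{2l},\cos\frac{\pi s}{2l}\big)$. This preserves these conditions, as well as smoothness at $s=0$ and $s=l$. With $m=n-2$, the scalar curvature is
\[
-2m\frac{r''}r-4\frac{w''}w+m(m-1)\frac{1-r'^2}{r^2}+2\,\frac{1-w'^2}{w^2}-4m\frac{r'w'}{rw}.
\]
Every term is nonnegative. The second has a positive lower bound on $(0,l)$ as soon as the round profile has positive weight. Concatenating the two paths and reparametrizing proves the lemma.
\end{proof}

\end{document}
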